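\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\IS}{\mathbb{S}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Spectral rigidity of spheres in degrees two and three]{Spectral rigidity of round spheres for the Laplacian on $2$-forms and on $3$-forms}
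\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the round sphere $\IS^n$ is determined among all closed Riemannian manifolds by the spectrum of the Hodge Laplacian on $2$-forms, for every $n\geq 2$ other than $10$ and $11$. The classical argument by heat invariants stops at $n=178$. We obtain the same result for $3$-forms when $n\geq 7$ and $n\neq 14,15$. The main step is to show that the spectrum tells which eigenforms are exact, up to finitely many. If it did not, a Riemann--Roch formula for the eigenvalue clusters would give a fractional value to an integer attached to the space of closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This article addresses the question of whether the round sphere can be recognized from the spectrum of its Laplacian on differential forms of one fixed degree. Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold, which is not assumed to be orientable. We write $\Spec^p(M)$ for the list of eigenvalues, repeated according to multiplicity, of the Hodge Laplacian $\Delta_p=d\delta+\delta d$ on $p$-forms, and $\IS^n$ for the unit sphere. The problem is to decide whether
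\begin{equation}\label{e:iso}
\Spec^p(M)=\Spec^p(\IS^n)
\end{equation}
implies that $M$ is isometric to $\IS^n$.

Questions of this type go back to the first computations of heat invariants~\cite{BGM71,Pa70}. Patodi~\cite{Pa70} proved that $\Spec^0$ and $\Spec^1$ together detect constant curvature. With a single degree, Tanno settled the case $p=0$ for $n\leq 6$~\cite{Ta73}, and the case $p=1$ for $n=2,3$ and $16\leq n\leq 93$~\cite{Ta74}. Tsagas~\cite{Ts81} showed that in each dimension at least one degree works. These results rest on the third heat coefficient, a quadratic curvature integral which is definite only for certain pairs $(p,n)$. For fixed $p$, it is indefinite once $n$ is large. Recently, the whole spectrum has been used to remove such restrictions for projective spaces: see Liu--Xu~\cite{LX26} for $\IC P^n$ among K\"ahler manifolds, and Liu--Xu--Zhi~\cite{LXZ26} for $\IR P^n$. The latter proof ends with the theorem of Lin and Schmidt~\cite{LS17}, by which a metric on $\IR P^n$, $n\geq 4$, with all geodesics closed has constant curvature. There is no such statement for spheres, because of the existence of Zoll metrics~\cite{Be78}.

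\subsection{The spectrum on $2$-forms}
For $p=2$, Tsagas and Kockinos~\cite{TK79} gave a positive answer when $n=2,3,6,7,14$ or $17\leq n\leq 178$. Goldberg and Gauchman~\cite{GG87} treated all odd dimensions within the class of Sasakian manifolds. Our main result has no upper bound on the dimension and assumes no additional structure on $M$.

\begin{theo}\label{t:two}
Let $n\geq 2$, $n\notin\{10,11\}$. If $\Spec^2(M)=\Spec^2(\IS^n)$, then $M$ is isometric to $\IS^n$.
\end{theo}

\subsection{The spectrum on $3$-forms and the exceptional dimensions}
The same method applies in degree three.

\begin{theo}\label{t:three}
Let $n\geq 7$, $n\notin\{14,15\}$. If $\Spec^3(M)=\Spec^3(\IS^n)$, then $M$ is isometric to $\IS^n$.
\end{theo}

We are not able to settle the four exceptional cases in full. For them we need a curvature hypothesis.

\begin{prop}\label{p:exceptional}
Let $(p,n)$ be one of $(2,10)$, $(2,11)$, $(3,14)$, $(3,15)$. If \eqref{e:iso} holds and $\Ric\geq 0$, then $M$ is isometric to $\IS^n$.
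\end{prop}

These three statements are proved in Section~\ref{s:rigidity}.

\subsection{Hearing which eigenforms are exact}
If the spectra on exact and on coexact $p$-forms were known separately, one would have two quadratic curvature identities instead of one. On the sphere, these spectra form two interlacing sequences. On $M$ we see the same two sequences, but an eigenvalue of the first one might well be carried by coexact forms. We exclude this in three steps.
\begin{itemize}
\item The geodesic flow of $M$ is periodic. The band invariant of $\Delta_p$, in the sense of Weinstein~\cite{We77} and Colin de Verdi\`ere~\cite{CdV79} (see~\cite{Kuw88} for vector bundles), is a matrix with two eigenvalues. The mixing of exact and coexact forms is measured by one integer $N$.
\item A Riemann--Roch formula for the clusters, in the spirit of Boutet de Monvel and Guillemin~\cite{BG81}, expresses two characteristic numbers of the space of geodesics as explicit rational multiples of $N$, relative to their values for the sphere.
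\item Time reversal shows that a combination of these numbers is an integer, and in odd dimension both are. The denominators are then too large for $N$ to be nonzero.
\end{itemize}
The precise statements are given in Section~\ref{s:main} and proved in Sections~\ref{s:band} and~\ref{s:char}. The argument uses the presence of two sequences of eigenvalues, and it says nothing about the Laplacian on functions.

\section{Main results: separation of the exact and coexact spectra}\label{s:main}

From now on $p\in\{2,3\}$ and \eqref{e:iso} holds. No integer $n$ satisfies $n(n-1)=6p(n-p)$. Hence the first two heat coefficients, recalled in Appendix~\ref{a:heat}, give
\begin{equation}\label{e:first}
\dim M=n,\qquad \Vol(M)=\Vol(\IS^n),\qquad \frac{1}{\Vol(M)}\int_M\Scal=n(n-1).
\end{equation}
In particular, if $M$ has constant curvature, then it is isometric to $\IS^n$.

\subsection{Eigenvalue clusters}
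Suppose that $n>2p$. Write $\Delta=\Delta_p$, acting on complex forms, and set
$$m:=n-1,\qquad \rho:=\frac m2,\qquad u_q:=q(m-q),\qquad c_q:=u_q-\rho^2.$$
By~\cite{IT78}, the distinct eigenvalues of $\Delta$ are
\begin{equation}\label{e:eigen}
\lambda_{q,k}:=(k+q)(k+m-q)=(k+\rho)^2+c_q,\qquad k\geq 1,\quad q\in\{p-1,p\}.
\end{equation}
On the sphere, $q=p-1$ corresponds to exact forms and $q=p$ to coexact forms. Since $c_p-c_{p-1}=u_p-u_{p-1}=n-2p$, we have $\lambda_{p-1,k}<\lambda_{p,k}<\lambda_{p-1,k+1}$.

Let $A$ and $C$ be the functions of $\Delta$ which act as $k$ and as $c_q$ on $\ker(\Delta-\lambda_{q,k})$, so that
$$\Delta=(A+\rho)^2+C.$$
Let $P$ be the orthogonal projector onto $\ker(C-c_{p-1})$. Let $\Pi_{p-1}$ and $\Pi_p$ be the orthogonal projectors onto the exact and the coexact $p$-forms of $M$, respectively. All these operators commute, and $\Pi_{p-1}+\Pi_p=\Id$ because $0$ is not an eigenvalue. On the sphere, $P=\Pi_{p-1}$. The key result of the article is the following.

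\begin{theo}\label{t:separation}
Suppose that $p=2$ and $n\geq 5$, or that $p=3$, $n\geq 7$ and $n\notin\{9,10\}$. Then $P-\Pi_{p-1}$ has finite rank.
\end{theo}

\subsection{Characteristic numbers of the space of geodesics}
Let $\varphi^t$ be the geodesic flow on the unit cotangent bundle $X:=S^*M$. The following fact is a case of~\cite[Lemma~3.1]{LXZ26}. It only requires $n>p$.

\begin{lemm}\label{l:periodic}
One has $\varphi^{2\pi}=\Id$, and parallel transport along every geodesic of length $2\pi$ is the identity.
\end{lemm}

Thus $G:=\IR/2\pi\IZ$ acts on $X$ with finite stabilizers and preserves the Liouville contact form $\theta$. We do not know that the action is free, or even effective, and we shall not need it. There are two natural $G$-equivariant bundles over $X$:
\begin{itemize}
\item the real bundle $W$ of rank $m$, with fiber $\xi^\perp\subset T^*_xM$ at $(x,\xi)$, on which $G$ acts by parallel transport;
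\item the contact bundle $T:=\ker\theta$, made into a complex bundle of rank $m$ by an invariant complex structure compatible with $d\theta$.
\end{itemize}
Their characteristic classes lie in the Borel cohomology $H^*_G(X;\IZ)$. Let $\omega\in H^2_G(X;\IZ)$ be the image of a generator of $H^2(BG;\IZ)$, with the sign for which it is represented by the basic form $d\theta/2\pi$. The space $H^{2m}_G(X;\IQ)=H^{2m}(X/G;\IQ)$ is a line spanned by $\omega^m$. We may therefore define rational numbers $\tau(M)$ and $\eta(M)$ from the first Pontryagin classes by
$$p_1(T)\,\omega^{m-2}=\tau(M)\,\omega^m,\qquad p_1(W)\,\omega^{m-2}=\eta(M)\,\omega^m.$$
These numbers control how many exact and coexact forms there are in each cluster.

\begin{prop}\label{p:RR}
Let $n>2p$ and $q\in\{p-1,p\}$. There is a constant $K_q>0$ such that, as $t\to0^+$,
$$\Tr\big(\Pi_qe^{-t(A+\rho)^2}\big)=K_q\,t^{-n/2}\left(1+\Big(\frac{2u_q}{m-1}\,\eta(M)-\frac{m}{12}\,\tau(M)\Big)t+o(t)\right).$$
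\end{prop}

They are also subject to arithmetic constraints.

\begin{prop}\label{p:integer}
Let $n\geq 5$. Then:

\medskip
\noindent i) $\tau(M)-2\eta(M)$ is an integer.

\medskip
\noindent ii) If $n$ is odd, $\tau(M)$ and $\eta(M)$ are both integers.
\end{prop}

Both propositions apply in particular to $M=\IS^n$.

\section{Periodicity, band invariant and separation}\label{s:band}

In this section we prove Lemma~\ref{l:periodic}, and we deduce Theorem~\ref{t:separation} from Propositions~\ref{p:RR} and~\ref{p:integer}. We denote by $\Psi^j$ the classical pseudodifferential operators of order $j$ on $p$-forms, and by $\sigma$ the principal symbol. An element of $\Psi^0$ is compact exactly when its principal symbol vanishes. So $\sigma$ is also defined on compact perturbations of elements of $\Psi^0$.

\subsection{Periodicity: proof of Lemma~\ref{l:periodic}}
Set $U(t):=e^{-it(\sqrt\Delta-\rho)}$. Formula \eqref{e:eigen} holds whenever $n>p$, and it gives
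\begin{equation}\label{e:root}
\sqrt{\lambda_{q,k}}-\rho=k+\frac{c_q}{2(k+\rho)}+O(k^{-3}).
\end{equation}
Hence $U(2\pi)-\Id$ is compact. Let $h_t$ denote parallel transport along the geodesic issued from a point of $X$. Egorov's theorem for bundles~\cite{JS07} states that, for $D\in\Psi^0$,
\begin{equation}\label{e:egorov}
\sigma\big(U(-t)DU(t)\big)=(\Lambda^ph_t)^{-1}\,\big(\sigma(D)\circ\varphi^t\big)\,\Lambda^ph_t.
\end{equation}
At $t=2\pi$ the left-hand side equals $\sigma(D)$. Scalar symbols give $\varphi^{2\pi}=\Id$. Arbitrary symbols then show that $\Lambda^ph_{2\pi}$ is scalar. As $0<p<n$, the orthogonal map $h_{2\pi}$ is itself scalar. It fixes $\xi$, so it is the identity.\qed

\subsection{The band invariant}
Assume again that $n>2p$. The operator $U(t)$ is a Fourier integral operator associated with $\varphi^t$~\cite{DG75}. By Lemma~\ref{l:periodic}, $U(2\pi)$ belongs to $\Psi^0$, and then $U(2\pi)-\Id\in\Psi^{-1}$. By \eqref{e:root}, the operator
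$$\frac i\pi\sqrt\Delta\,\big(U(2\pi)-\Id\big)\in\Psi^0$$
differs from $C$ by a compact operator. Therefore $C$ has a principal symbol, the band invariant, and so does $P=(c_p-C)/(n-2p)$. The symbol $\sigma(P)$ is a smooth field of projectors.

The projectors $\Pi_{p-1}$ and $\Pi_p$ belong to $\Psi^0$. Their symbols project onto $\xi\wedge\Lambda^{p-1}W_\IC$ and onto $\Lambda^pW_\IC$. Thus the range of $\sigma(\Pi_q)$ is equivariantly isomorphic to $E_q:=\Lambda^qW_\IC$. The projector $\sigma(P)$ preserves these two ranges, and its rank on each of them is constant because $X$ is connected.

We shall use the local Weyl law: if $D$ is a compact perturbation of an element of $\Psi^0$, then
\begin{equation}\label{e:weyl}
\lim_{t\to0^+}\frac{\Tr(De^{-t\Delta})}{\Tr(e^{-t\Delta})}=\binom np^{-1}\frac{1}{\Vol(X)}\int_X\operatorname{tr}\sigma(D).
\end{equation}
For $D=P$ the left-hand side depends only on the spectrum. Comparing with the sphere, we find that $\sigma(P)$ has rank $\binom m{p-1}$, which is also the rank of $E_{p-1}$. Consequently, the rank of $\Id-\sigma(P)$ on $E_{p-1}$ equals the rank of $\sigma(P)$ on $E_p$. We call this integer $N$. It satisfies
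\begin{equation}\label{e:Nbound}
0\leq N\leq\binom m{p-1}.
\end{equation}
Set $f_q:=N/\binom mq$. The normalized trace $\bar c_q$ of $\sigma(C)$ on $E_q$ is given by
\begin{equation}\label{e:cbar}
\bar c_{p-1}=c_{p-1}+(n-2p)f_{p-1},\qquad \bar c_p=c_p-(n-2p)f_p.
\end{equation}

\subsection{Separation: proof of Theorem~\ref{t:separation}}
It suffices to show that $N=0$. Indeed, $P-\Pi_{p-1}$ is then compact, and a compact difference of commuting orthogonal projectors has finite rank.

Put $Z_q(t):=\Tr(\Pi_qe^{-t\Delta})$. Since $C$ is bounded, \eqref{e:weyl} gives
\begin{equation}\label{e:shift}
\Tr\big(\Pi_qe^{-t(A+\rho)^2}\big)=\Tr\big(\Pi_qe^{tC}e^{-t\Delta}\big)=Z_q(t)\big(1+\bar c_qt+o(t)\big).
\end{equation}
The same formula holds on $\IS^n$, with $c_q$ in place of $\bar c_q$. By \eqref{e:first} and \eqref{e:coexact}, the functions $Z_q$ of $M$ and of $\IS^n$ agree up to a factor $1+o(t)$. Set
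$$x:=\tau(M)-\tau(\IS^n),\qquad y:=\eta(M)-\eta(\IS^n).$$
Applying Proposition~\ref{p:RR} to both manifolds, we obtain
$$\frac{2u_q}{m-1}\,y-\frac m{12}\,x=\bar c_q-c_q,\qquad q=p-1,\ p.$$
In view of \eqref{e:cbar} and of $u_p-u_{p-1}=n-2p\neq0$, the solution is
\begin{equation}\label{e:xy}
y=-\frac{m-1}{2}\,(f_{p-1}+f_p),\qquad x=-\frac{12}{m}\,(u_pf_{p-1}+u_{p-1}f_p).
\end{equation}
By Proposition~\ref{p:integer}, $x-2y$ is an integer, and so are $x$ and $y$ when $m$ is even. We now suppose that $N\geq1$ and look for a contradiction.

\subsubsection{The case $p=2$}
Here $m\geq4$ and $N\leq m$, and \eqref{e:xy} reads
$$y=-\frac{(m+1)N}{2m},\qquad x=-\frac{24(m-1)N}{m^2},\qquad x-2y=\frac{(m^2-23m+24)N}{m^2}.$$
If $m$ is even, then $m+1$ is prime to $2m$. Thus $2m$ divides $N$, which is impossible.

If $m$ is odd, let $d:=\gcd(m^2,23m-24)$. Then $m^2/d$ divides $N$, whence $m\leq d$. On the other hand, $d$ is odd and divides $24^2$, so $d\leq 9$. This leaves $m=5,7,9$, for which $d=1,1,3$. In each case $d<m$, a contradiction.

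\subsubsection{The case $p=3$}
Here $m\geq6$, $m\notin\{8,9\}$ and $N\leq m(m-1)/2$. Formula \eqref{e:xy} reads
$$y=-\frac{(m+1)N}{m(m-2)},\qquad x=-\frac{72N}{m^2},\qquad x-2y=\frac{2(m^2-35m+72)N}{m^2(m-2)}.$$
Suppose that $m$ is even. The greatest common divisor of $m+1$ and $m(m-2)$ divides $3$, and $N<\frac23m(m-2)$. So $y\in\IZ$ forces $3\mid m+1$ and $N=m(m-2)/3$. Then $x=-24+48/m$, and $m$ divides $48$. These conditions leave only $m=8$, which was excluded.

Suppose that $m$ is odd. Let $H:=m(m-35)+72$ and $d:=\gcd(m^2(m-2),H)$. Then $m^2(m-2)/d$ divides $N$, so
\begin{equation}\label{e:dbound}
d\geq\frac{2m(m-2)}{m-1}>9.
\end{equation}
Since $H\equiv72 \pmod m$ and $H\equiv6\pmod{m-2}$, the odd number $d$ is a power of $3$. If $3\nmid m$, then $d\leq3$. If $m$ has $3$-adic valuation $v\geq1$ with $v\neq2$, then $H$ has valuation $\min(v,2)$, and $d\leq9$. So \eqref{e:dbound} forces $v=2$. Then $d\leq81$, and \eqref{e:dbound} gives $m\leq41$. This leaves only $m=9$, which was excluded.\qed

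\section{Characteristic numbers of a periodic geodesic flow}\label{s:char}

\subsection{Integrality: proof of Proposition~\ref{p:integer}}\label{ss:integer}
The Gysin sequence of the circle bundle $X\times EG\to X\times_GEG$ contains the exact sequences
\begin{equation}\label{e:gysin}
H^{j-2}_G(X;\IZ)\xrightarrow{\ \omega\ }H^j_G(X;\IZ)\longrightarrow H^j(X;\IZ).
\end{equation}
The vertical bundle of $X\to M$ is a Lagrangian subbundle of $T$ isomorphic to $W$. Hence $T$ and $W_\IC$ are isomorphic once the action is forgotten. Write $\mathbf c_j$ for the equivariant Chern classes. By \eqref{e:gysin}, there are $a\in\IZ$ and $z\in H^2_G(X;\IZ)$ such that
\begin{equation}\label{e:chern}
\mathbf c_1(T)-\mathbf c_1(W_\IC)=a\,\omega,\qquad \mathbf c_2(T)-\mathbf c_2(W_\IC)=\omega z.
\end{equation}
Note that $\mathbf c_1(W_\IC)$ is a torsion class.

The time reversal $\iota(x,\xi):=(x,-\xi)$ conjugates $\varphi^t$ to $\varphi^{-t}$. Together with complex conjugation on $EG=S^\infty\subset\IC^\infty$, it induces an involution of $X\times_GEG$, for which
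$$\iota^*\omega=-\omega,\qquad \iota^*W\simeq W,\qquad \iota^*T\simeq\overline T.$$
The last isomorphism holds because $\iota^*\theta=-\theta$ and because all invariant compatible complex structures are homotopic. Second Chern classes are unchanged by conjugation, so $\omega z=\iota^*(\omega z)=-\omega\,\iota^*z$.

The fibers of $X\to M$ are $2$-connected. Therefore $H^2(X;\IZ)$ is pulled back from $M$, and $\iota$ acts trivially on it. Using \eqref{e:gysin} again, we get $z-\iota^*z=b\,\omega$ with $b\in\IZ$. It follows that $2\omega z=b\,\omega^2$. Finally, $p_1(T)=\mathbf c_1(T)^2-2\mathbf c_2(T)$ and $p_1(W)=-\mathbf c_2(W_\IC)$. So, modulo torsion,
$$p_1(T)-2p_1(W)=(a^2-b)\,\omega^2.$$
This proves i).

Let now $n$ be odd. By the Bott--Samelson--McCleary theorem~\cite[Theorem~1.1]{ALR21}, the universal cover $\widetilde M$ is compact and has the integral cohomology of a simply connected compact rank one symmetric space. Hence it is a homotopy sphere. Its geodesic flow at time $2\pi$ is induced by a deck transformation $\gamma$. Conjugating by $\iota$ gives $\gamma=\gamma^{-1}$, as in~\cite[\S3.2]{LXZ26}.

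We now use the theorem of Lin and Schmidt~\cite[Theorem~2]{LS17}: a manifold of dimension at least four, all of whose geodesics are closed, and which is covered with even degree by a homotopy sphere, has constant curvature. If $\gamma\neq\Id$, this theorem and \eqref{e:first} would give $M=\IS^n$, which has no nontrivial deck transformation. So $\gamma=\Id$, and $G$ acts on $\widetilde X:=S^*\widetilde M$.

The relation defining $\eta(M)$ can be pulled back to $\widetilde X$. The image of $p_1(W)$ in $H^4(\widetilde X;\IZ)$ is the pullback of $p_1(\widetilde M)\in H^4(\widetilde M;\IZ)=0$. Moreover $H^2(\widetilde X;\IZ)=0$. Two applications of \eqref{e:gysin} show that $p_1(W)\in\IZ\,\omega^2$ on $\widetilde X$. Thus $\eta(M)\in\IZ$, and ii) follows from i).\qed

\subsection{Counting forms in a cluster}
Let $d_q(k)$ be the dimension of $\ker(A-k)\cap\operatorname{ran}\Pi_q$. Let $\mathbb E_q$ be an equivariant Toeplitz bundle over $X$ with symbol $E_q$, as in Appendix~\ref{a:toeplitz}. Let $V(t)$ be the representation of $G$ on it, and $h_{E_q}(k)$ the dimension of the subspace on which $V(t)=e^{-ikt}$.

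\begin{lemm}\label{l:transfer}
There is an integer $k_0$ such that $d_q(k)=h_{E_q}(k+k_0)$ for all large $k$.
\end{lemm}

\begin{proof}
We construct a Fredholm intertwiner by averaging. By property (b) of Appendix~\ref{a:toeplitz}, there is an elliptic Fourier integral operator $F:\operatorname{ran}\Pi_q\to\mathbb E_q$ of order zero which conjugates pseudodifferential operators to Toeplitz operators with the same principal symbol in $\operatorname{End}(E_q)$. Let $F'$ be a parametrix of $F$.

The operator $F'V(-t)F$ is a Fourier integral operator associated with $\varphi^{-t}$. Hence
$$D_t:=F'V(-t)F\,U(t)$$
is a smooth family of elliptic pseudodifferential operators of order zero on $\operatorname{ran}\Pi_q$. The action of $G$ on $E_q$ is by parallel transport. So, by \eqref{e:egorov}, conjugation by $V(t)$ and conjugation by $U(t)$ have the same effect on principal symbols. Therefore $\sigma(D_t)$ commutes with every section of $\operatorname{End}(E_q)$, and it is a nonvanishing scalar function $\chi_t$ on $X$.

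The group laws give $\chi_{t+s}=\chi_t\cdot(\chi_s\circ\varphi^t)$. Also $\chi_{2\pi}=1$, because $U(2\pi)-\Id$ is compact. Thus
$$\chi_t=\exp\Big(i\int_0^t\alpha\circ\varphi^s\,ds\Big)$$
for a smooth complex function $\alpha$ whose average along each orbit is an integer. By continuity this integer is a constant $k_0$. Since the flow is periodic, $\alpha-k_0$ is the derivative along the flow of a smooth function $\beta$. We compose $F$ on the right with an operator of principal symbol $e^{-i\beta}$. After this change, $\chi_t=e^{ik_0t}$.

By \eqref{e:root}, $\big(e^{-itA}-U(t)\big)\sqrt\Delta$ is bounded uniformly for $0\leq t\leq2\pi$. Hence
$$\overline F:=\frac1{2\pi}\int_0^{2\pi}V(-t)\,F\,e^{-it(A+k_0)}\,dt$$
differs from $F$ by a compact operator, and it is Fredholm. Since $A$ has integer spectrum, the integrand is periodic, so $V(t)\overline F=\overline Fe^{-it(A+k_0)}$. A Fredholm intertwiner is bijective on all but finitely many weight spaces. This proves the lemma.
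\end{proof}

\subsection{Proof of Proposition~\ref{p:RR}}
By Lemmas~\ref{l:transfer} and~\ref{l:toeplitz}, $d_q(k)$ is a quasi-polynomial for large $k$. Its non-oscillating part is
$$\int_{X/G}e^{(k+k_0)\omega}\ch(E_q)\Td(T).$$
In rational cohomology, \eqref{e:chern} and the splitting principle give
$$\Td(T)=e^{a\omega/2}\Big(1-\frac{p_1(T)}{24}+\cdots\Big),\qquad \ch(E_q)=\binom mq+\binom{m-2}{q-1}p_1(W)+\cdots,$$
where the dots stand for terms of degree at least $8$. Note that $\binom{m-2}{q-1}/\binom mq=u_q/(m(m-1))$. Put $\nu:=k+\rho$ and $\nu_0:=k_0+a/2-\rho$. The non-oscillating part is then a positive multiple of
$$(\nu+\nu_0)^m+b_q(\nu+\nu_0)^{m-2}+O(\nu^{m-4}),\qquad b_q:=u_q\,\eta(M)-\frac{m(m-1)}{24}\,\tau(M).$$

For an integer $j\geq0$, the Euler--Maclaurin formula gives
$$\sum_{k\geq1}\nu^je^{-t\nu^2}=\frac12\,\Gamma\Big(\frac{j+1}2\Big)t^{-(j+1)/2}+O(1).$$
If $\zeta\neq1$ is a root of unity, repeated summation by parts gives $\sum_{k\geq1}\zeta^k\nu^je^{-t\nu^2}=O(1)$. So, if $\nu_0$ were nonzero, the expansion of $\sum_kd_q(k)e^{-t\nu^2}$ would contain a nonzero multiple of $t^{-(n-1)/2}$. Formulas \eqref{e:shift} and \eqref{e:coexact}, which do not depend on the present proposition, exclude such a term. Hence $\nu_0=0$. The ratio of the coefficients of $t^{1-n/2}$ and $t^{-n/2}$ is then
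$$b_q\,\frac{\Gamma\big(\frac{m-1}2\big)}{\Gamma\big(\frac{m+1}2\big)}=\frac{2b_q}{m-1},$$
as claimed.\qed

\section{From separation to rigidity}\label{s:rigidity}

We now prove the results stated in the introduction. Let $s$, $e$ and $w$ be the mean values over $M$ of $(\Scal-n(n-1))^2$, of the squared norm of the trace-free Ricci tensor, and of the squared norm of the Weyl tensor. If $s=e=0$, then $\Ric=(n-1)g$. By \eqref{e:first} and the equality case of Bishop's volume comparison theorem, $M$ is then isometric to $\IS^n$.

We use the linear forms $\cA,\cB,\cC$ in $(s,e,w)$ defined in Appendix~\ref{a:heat}. The third heat coefficient of $\Delta_p$ gives
\begin{equation}\label{e:total}
\binom np\cA+\binom{n-2}{p-1}\cB+\binom{n-4}{p-2}\cC=0.
\end{equation}
Whenever Theorem~\ref{t:separation} applies, $Z_{p-1}(t)=\Tr(Pe^{-t\Delta})+O(1)$. Hence $Z_{p-1}$ and $Z_p$ differ from their spherical counterparts by bounded functions as $t\to0^+$. Since $n\geq5$, the power $t^{2-n/2}$ is unbounded, and \eqref{e:coexact} yields the two equations
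\begin{equation}\label{e:two}
\binom{n-1}q\cA+\binom{n-3}{q-1}\cB+\binom{n-5}{q-2}\cC=0,\qquad q=p-1,\ p.
\end{equation}

\subsection{Proof of Theorem~\ref{t:two}}
Suppose first that $n\geq5$. By \eqref{e:two}, there is a real number $\kappa$ such that
$$(\cA,\cB,\cC)=2160\,\kappa\,\big(2,\,-2(n-1),\,(n-1)(n-4)\big).$$
Formulas \eqref{e:inverse} then give
\begin{equation}\label{e:sew2}
\begin{gathered}
s=-2\kappa\,(n-16)(5n+19),\qquad e=\frac\kappa n\,(n-16)(n^2-15n+38),\\
w=\frac{2\kappa\,(n-9)(13n^3-97n^2+266n-272)}{(n-1)(n-2)}.
\end{gathered}
\end{equation}
In particular,
$$(n^2-15n+38)\,s+2n(5n+19)\,e=0.$$
For $n\geq12$ both coefficients are positive, so $s=e=0$.

The cubic polynomial in \eqref{e:sew2} is increasing, and it is positive at $n=5$. For $5\leq n\leq8$, the coefficients of $\kappa$ in $s$ and in $w$ therefore have opposite signs. As $s,w\geq0$, we get $\kappa=0$.

For $n=9$ we find $w=0$. By Kuiper's theorem~\cite{Kui49}, the compact manifold $\widetilde M$ is conformal to $\IS^9$. We saw in paragraph~\ref{ss:integer} that its geodesic flow is $2\pi$-periodic. By the theorem of Radeschi and Wilking for spheres of dimension at least four~\cite{RW17}, all its prime geodesics have the same length $L\leq2\pi$. The volume formula of Weinstein and Yang~\cite{We74,Ya80} gives $\Vol(\widetilde M)=(L/2\pi)^9\Vol(\IS^9)$. By \eqref{e:first}, it follows that $M=\widetilde M$. Among conformal metrics on the sphere with given volume, the total scalar curvature is minimal exactly for the round ones~\cite[\S3]{LP87}. So \eqref{e:first} shows that $M$ is isometric to $\IS^9$.

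It remains to treat $n\leq4$. Equation \eqref{e:total} reads $6s=0$ for $n=2$, and $5s+78e=0$ for $n=3$. In both cases $M$ has curvature one.

Let $n=4$. By Lemma~\ref{l:periodic} and the Bott--Samelson--McCleary theorem, $\pi_1(M)$ is finite, $b_1(M)=b_3(M)=0$, and $\widetilde M$ has Euler characteristic $2$ or $3$. Also $b_2(M)=0$ by \eqref{e:iso}. If $M$ were not orientable, it would have Euler characteristic $1$ and a fundamental group of even order. Then $\widetilde M$ would be a homotopy sphere covering $M$ twice. The theorem of Lin and Schmidt and \eqref{e:first} would give $M=\IS^4$, a contradiction. So $M$ is orientable and has Euler characteristic $2$. The Chern--Gauss--Bonnet formula gives $\cC=0$, that is, $2e=w+s/6$. Equation \eqref{e:total} reads $19s-108e+132w=0$. Hence $10s+78w=0$, and $s=e=w=0$.\qed

\subsection{Proof of Theorem~\ref{t:three}}
For $n=9$ and $n=10$, equation \eqref{e:total} is enough. In terms of the nonnegative numbers $r$ and $R$ of \eqref{e:rR}, it reads $60s+12r+438R=0$ and $480r+480R=0$, respectively. In both cases $r=0$, so $s=e=0$.

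For the other values of $n\geq7$, equations \eqref{e:two} give
$$(\cA,\cB,\cC)=2160\,\kappa\,\big(6(n-3),\,-4(n-1)(n-2),\,(n-1)(n-2)(n-3)\big)$$
for some $\kappa\in\IR$. By \eqref{e:inverse},
\begin{equation}\label{e:sew3}
s=2\kappa\,\mathsf S(n),\qquad e=\frac{\kappa(n-2)}{n}\,\mathsf E(n),\qquad w=\frac{2\kappa(n-3)}{(n-1)(n-2)}\,\mathsf W(n),
\end{equation}
where
\begin{align*}
\mathsf S(n)&:=-5n^3+102n^2+809n-3066,\\
\mathsf E(n)&:=n^3-66n^2+971n-3066,\\
\mathsf W(n)&:=13n^4-296n^3+2039n^2-6400n+6804.
\end{align*}
The signs of these polynomials are as follows.
\begin{itemize}
\item $\mathsf S$ is concave on $[7,\infty)$, with $\mathsf S(7)=5880$, $\mathsf S(25)=2784$ and $\mathsf S(26)=-960$. So it is positive on $[7,25]$ and negative on $[26,\infty)$.
\item $\mathsf E(0)<0$, $\mathsf E(15)=24$, $\mathsf E(16)=-330$ and $\mathsf E(25)=-4416$. So the roots of $\mathsf E$ lie in $(0,15)$, $(15,16)$ and $(25,\infty)$, and $\mathsf E$ is negative on $[16,25]$.
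\item $\mathsf W$ takes the values $-8400$, $-12204$, $-16128$, $-10824$, $4032$ at $n=7,8,9,13,14$, and it is convex on $[9,\infty)$. So it is negative at the integers $7,\dots,13$ and positive on $[14,\infty)$.
\end{itemize}
For every $n\geq7$ other than $14$ and $15$, two of the coefficients of $\kappa$ in \eqref{e:sew3} thus have opposite signs. Since $s,e,w\geq0$, we conclude that $\kappa=0$.\qed

\subsection{Proof of Proposition~\ref{p:exceptional}}
Theorem~\ref{t:separation} covers these four cases, so \eqref{e:sew2} or \eqref{e:sew3} holds. Substituting $(p,n)=(2,10)$, $(2,11)$, $(3,14)$, $(3,15)$, we find that $s$ equals
$$115\,e,\qquad \frac{814}{3}\,e,\qquad \frac{1211}{12}\,e,\qquad \frac{18930}{13}\,e,$$
respectively. In each case $s\geq100\,e$. When $\Ric\geq0$, the almost-Schur inequality of De Lellis and Topping~\cite{DT12} states that
$$s\leq\frac{4n(n-1)}{(n-2)^2}\,e.$$
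The constant is less than $6$ for $n\geq10$. Hence $s=e=0$.\qed

\appendix

\section{Heat invariants of differential forms}\label{a:heat}

Consider the curvature polynomials
\begin{align*}
\mathfrak a&:=5\Scal^2-2|\Ric|^2+2|\Rm|^2,\\
\mathfrak b&:=-60\Scal^2+180|\Ric|^2-30|\Rm|^2,\\
\mathfrak c&:=180\big(\Scal^2-4|\Ric|^2+|\Rm|^2\big).
\end{align*}
The last one vanishes identically when $n\leq3$. Patodi's formula~\cite{Pa70,Gi95} states that
$$\Tr e^{-t\Delta_j}=(4\pi t)^{-n/2}\int_M\Phi_{n,j}(t)+O(t^{3-n/2}),$$
where
\begin{align*}
\Phi_{l,j}(t):=\binom lj&+t\left(\frac16\binom lj-\binom{l-2}{j-1}\right)\Scal\\
&+\frac{t^2}{360}\left(\binom lj\mathfrak a+\binom{l-2}{j-1}\mathfrak b+\binom{l-4}{j-2}\mathfrak c\right).
\end{align*}
By the Hodge decomposition, exact $(q+1)$-forms and coexact $q$-forms have the same heat trace $Z_q(t)$. Up to an additive constant, it equals $\sum_{j\leq q}(-1)^{q-j}\Tr e^{-t\Delta_j}$. Since $\sum_{j\leq q}(-1)^{q-j}\binom lj=\binom{l-1}q$, we obtain for $n\geq5$
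\begin{equation}\label{e:coexact}
Z_q(t)=(4\pi t)^{-n/2}\int_M\Phi_{n-1,q}(t)+o(t^{2-n/2}).
\end{equation}

Assume \eqref{e:first}, and let $s,e,w$ be as in Section~\ref{s:rigidity}. The mean values of $\Scal^2$, $|\Ric|^2$ and $|\Rm|^2$ exceed their values on $\IS^n$ by $s$, $r$ and $R$, where
\begin{equation}\label{e:rR}
r:=e+\frac sn,\qquad R:=w+\frac{4e}{n-2}+\frac{2s}{n(n-1)}.
\end{equation}
The corresponding differences for $\mathfrak a$, $\mathfrak b$, $\mathfrak c$ are
$$\cA:=5s-2r+2R,\qquad \cB:=-60s+180r-30R,\qquad \cC:=180(s-4r+R).$$
For $n\geq5$, these relations are inverted by
\begin{equation}\label{e:inverse}
\begin{gathered}
s=\frac\cA6-\frac\cB{60}-\frac\cC{216},\qquad r=\frac\cA{12}+\frac\cB{120}+\frac\cC{2160},\qquad R=\frac\cA6+\frac\cB{20}+\frac{13\,\cC}{1080},\\
e=r-\frac sn,\qquad w=R-\frac{4r}{n-2}+\frac{2s}{(n-1)(n-2)}.
\end{gathered}
\end{equation}

\section{Riemann--Roch formula for Toeplitz bundles}\label{a:toeplitz}

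For a free circle action, the formula that we need is the Hilbert polynomial of Boutet de Monvel and Guillemin~\cite{BG81}. Here we derive the version with finite stabilizers from the asymptotic index theory of Boutet de Monvel, Leichtnam, Tang and Weinstein~\cite{BLTW11}.

Let $G=\IR/2\pi\IZ$ act on a compact cooriented contact manifold $Y$. Let $Z\subset Y$ be the set where the generating vector field is tangent to the contact distribution. We use the following results, taken from~\cite{BG81} and~\cite[\S\S2.1, 3.1, 3.2, 3.4]{BLTW11}.
\begin{enumerate}
\item[(a)] There is an invariant generalized Szeg\H{o} projector on $Y$, with range $\mathbb H$. Every equivariant complex bundle $E$ is the symbol of an equivariant Toeplitz bundle $\mathbb E$, that is, of the range of an equivariant Toeplitz projector on a finite sum of copies of $\mathbb H$.
\item[(b)] An isomorphism of symplectic cones is quantized by an elliptic Fourier integral operator. This operator is Fredholm and identifies the two Toeplitz algebras modulo smoothing operators. In particular, the Toeplitz algebra of $S^*M$ is identified with the algebra of pseudodifferential operators on $M$.
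\item[(c)] The asymptotic index is a homomorphism from the compactly supported group $K_G(Y\setminus Z)$ to integer sequences modulo finitely supported ones. If $Z$ is empty, it sends $E$ to the sequence $h_E(k)$ of weight multiplicities of $\mathbb E$.
\item[(d)] The asymptotic index commutes with the Bott homomorphism $i_!$ of any equivariant contact embedding $i$. Moreover, $Y$ has such an embedding into the unit sphere of a unitary representation of $G$.
\end{enumerate}

On an invariant open set where the generating field is positively transverse to the contact distribution $T$, we normalize the contact form $\theta$ to equal $1$ on that field. For a compactly supported basic form $\mu$, we set $\int_{Y/G}\mu:=\frac1{2\pi}\int_Y\theta\wedge\mu$. We also put $\omega:=[d\theta/2\pi]$. Weights are oriented so that the generator of the representation has positive symbol there.

\begin{lemm}\label{l:toeplitz}
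Suppose that the generating field is everywhere positively transverse on a compact contact $G$-manifold $X$. Then, for large $k$, one has $h_E(k)=\sum_\zeta\zeta^kh_{E,\zeta}(k)$, where $\zeta$ runs over finitely many roots of unity and the $h_{E,\zeta}$ are polynomials. Moreover,
$$h_{E,1}(k)=\int_{X/G}e^{k\omega}\ch(E)\Td(T).$$
\end{lemm}

\begin{proof}
Suppose first that $X$ is the unit sphere of a representation with positive weights $a_1,\dots,a_l$. Then $K_G(X)$ is additively generated by the characters of $G$. Twisting by a character shifts $k$ in the same way on both sides, so we may take $E$ trivial. In that case $h_E(k)$ counts the monomials of weighted degree $k$, and
$$\sum_kh_E(k)z^k=\prod_j(1-z^{a_j})^{-1}.$$
Partial fractions show that $h_E$ is a quasi-polynomial, and that the pole at $z=1$ contributes
$$h_{E,1}(k)=\operatorname*{Res}_{x=0}\ \frac{e^{kx}}{\prod_j(1-e^{-a_jx})}.$$
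This is the stated integral, because $\Td(T)=\prod_ja_j\omega/(1-e^{-a_j\omega})$ and $\int_{X/G}\omega^{l-1}=1/\prod_ja_j$.

In general, use (d) to choose an embedding $i$ of $X$ into the unit sphere $Y$ of a representation, with weights $a_j$ of any sign. Its image lies in the open set $Y_+:=\{\sum_ja_j|z_j|^2>0\}$. This set is an equivariant tubular neighborhood of the unit sphere $X'$ of the subspace of positive weights. Let $i':X'\to Y_+$ be the inclusion. By the Thom isomorphism, $i_!E=i'_!E'$ in $K_G(Y_+)$ for some $E'\in K_G(X')$. By (c) and (d), $h_E(k)=h_{E'}(k)$ for large $k$.

Finally, $\ch(i_!E)=i_*\big(\ch(E)\Td(\mathcal N)^{-1}\big)$, where $\mathcal N$ is the normal bundle of $i$, and likewise for $i'$. Therefore
$$\int_{X/G}e^{k\omega}\ch(E)\Td(T_X)=\int_{Y_+/G}e^{k\omega}\ch(i_!E)\Td(T_Y)=\int_{X'/G}e^{k\omega}\ch(E')\Td(T_{X'}).$$
The lemma now follows from the first case.
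\end{proof}

\end{document}
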